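\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{note}{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The Sub-Packetization of High-Rate Regenerating Codes at Interior Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors in the exponent, the sub-packetization that a help-by-transfer regenerating code needs in order to come within a factor $1+\epsilon$ of the exact-repair tradeoff at high rate. Let the number $r=n-k\geq 2$ of tolerated erasures be fixed, let $d=n-1$, and let a repair involve a fraction $x\leq 1/r$ of the stored symbols. Put $\delta=1-rx$, which vanishes at the MSR point. For $x$ bounded away from zero and all large $n$, the least sub-packetization is
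\[
\exp\left(\Theta\left(\frac{1}{\delta\sqrt{\epsilon}+\epsilon}\right)\right).
\]
Thus an interior point costs $\exp(\Theta(1/\sqrt{\epsilon}))$, while the MSR point costs $\exp(\Theta(1/\epsilon))$. The upper bound is attained by explicit linear codes with a layered structure, over any field of size greater than $rn$. The lower bound holds for linear and nonlinear codes over every alphabet. In particular, with sub-packetization polynomial in $n$, the smallest gap to an interior point is of order $1/\log^2 n$. The lower bound counts the symbols that the helpers read, and it does not cover the download from helpers that compute.
\end{abstract}

\section{Introduction}

\subsection{Regenerating Codes}

An $(n,k,d)$ regenerating code~\cite{Dim} spreads a file of $K$ symbols over $n$ nodes, each of which holds $\alpha$ symbols from an alphabet of size $q$. Any $k$ nodes determine the file, and a failed node is rebuilt from $\beta$ symbols supplied by each of $d$ helpers. We consider exact repair, and take
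\[
d=n-1,\qquad r=n-k\geq 2 .
\]
The number $\alpha$ is the \emph{sub-packetization}. A code is any set of $q^K$ arrays with these properties, and need not be linear.

Following Sasidharan and Kumar~\cite{SasKum}, we call a code \emph{help-by-transfer} if the helpers pass on stored symbols without processing them. Let $E$ be the set of all $n\alpha$ positions, and $W_j\subseteq E$ the set of positions in node $j$. The requirement is that for each $j$ there is a fixed set $U_j\subseteq E\setminus W_j$ whose symbols determine those in $W_j$. Unless stated otherwise, $\beta$ denotes the average of $|U_j\cap W_i|$ over the pairs $i\neq j$. The code has \emph{uniform download} if these numbers are all equal.

\subsection{The Storage-Repair-Bandwidth Tradeoff at High Rate}

When $r$ is fixed and $n$ grows, the codes of interest have rate tending to $1$. It is then more informative to compare their redundancies. Put $A_j=W_j\cup U_j$. We define the \emph{repair fraction} and the \emph{redundancy} of a code $\mathcal C$ by
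\[
x_{\mathcal C}=\frac{\alpha+d\beta}{n\alpha}=\frac{1}{n^2\alpha}\sum_{j=1}^n|A_j|,
\qquad
\rho_{\mathcal C}=\frac{n\alpha-K}{\alpha}.
\]
Data collection forces $\rho_{\mathcal C}\geq r$. Tian's converse~\cite{Tian}, which allows nonlinear codes and helpers that compute, shows that $K/(n\alpha)\leq w/(w+1)$ with $w=d\beta/\alpha$. In our notation this is
\begin{equation}\label{eq:curve}
\rho_{\mathcal C}\ \geq\ 1/x_{\mathcal C}.
\end{equation}
Lemma~\ref{lem:ref} contains a proof of the help-by-transfer case, which is all that we use.

As $n\to\infty$, the optimal tradeoff becomes the curve $\rho=1/x$, $0<x\leq 1/r$. Its endpoint $x=1/r$ is the minimum storage regenerating (MSR) point. We call the points with $x<1/r$ \emph{interior}.

\begin{defn}
For $0<x\leq 1/r$ and $0<\epsilon\leq1$, an \emph{$(x,\epsilon)$-code} is a help-by-transfer code with $x_{\mathcal C}\leq x$ and $\rho_{\mathcal C}\leq(1+\epsilon)/x$. We refer to $\epsilon$ as the \emph{gap}.
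\end{defn}

\subsection{Existing Coding Schemes and Bounds}

Sasidharan and Kumar~\cite{SasKum} asked how closely exact-repair codes can approach the interior of the tradeoff. They constructed layered help-by-transfer codes for this purpose; see also~\cite{Layered}. For $k<d=n-1$ and $n\to\infty$, their codes have redundancy $r+(1-x)^r/x$. The gap is therefore the positive constant $rx+(1-x)^r-1$.

The cascade codes of Elyasi and Mohajer~\cite{Cascade} and the moulin codes of Duursma, Li and Wang~\cite{Moulin} close this gap. They have sub-packetization $\sum_{i\leq\mu}(r-1)^{\mu-i}\binom{k}{i}$ in mode $\mu$, which is exponential in $n$ when $x$ is fixed. The optimal tradeoff has recently been characterized for all codes with $k=d$~\cite{Tian}, and for linear codes with any $(n,k,d)$~\cite{Linear}. These characterizations place no limit on $\alpha$.

Work on sub-packetization has concentrated on the MSR point. Exponential lower bounds for exactly optimal codes appear in~\cite{TWB,BalKum} for help-by-transfer repair, and in~\cite{AlrGur} for general linear repair. Rawat, Tamo, Guruswami and Efremenko~\cite{RTGE} construct MDS codes with $\alpha=r^{\lceil1/\epsilon\rceil}$ whose total download is within a factor $1+\epsilon$ of the optimum. See~\cite{ZLH} for recent work on bandwidth against sub-packetization for MDS codes. Used with $r'>r$ parities, the codes of~\cite{RTGE} also approach the isolated interior points $x=1/r'$, again with $\alpha=\exp(O(1/\epsilon))$. We know of no earlier result that determines the sub-packetization needed to approach an interior point.

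\subsection{Polymatroids}\label{sec:poly}

Let $f$ be a nondecreasing submodular function on the subsets of $E$, with $f(\emptyset)=0$. For $z\in\mathbb R^E$ write $z(A)=\sum_{s\in A}z(s)$. The polymatroid of $f$ is the convex set
\[
P=\{z\geq0 : z(A)\leq f(A)\text{ for all }A\subseteq E\}.
\]
A \emph{base} is a vector $z\in P$ with $z(E)=f(E)$. We use two standard facts due to Edmonds~\cite{Edm}, in which vectors are compared coordinatewise.
\begin{enumerate}[(P1)]
\item For every $z\in P$ there is a base $y\geq z$.
\item If $z\in P$ and $y$ is a base, then there is a base $y'$ with $z\leq y'\leq\max(z,y)$.
\end{enumerate}

\subsection{Results}

\begin{thm}\label{thm:main}
Let $r\geq2$, $0<x\leq1/r$ and $0<\epsilon\leq1$. Put
\[
\delta=1-rx,\qquad M=\frac{1}{\delta\sqrt\epsilon+\epsilon},
\]
and let $n\geq257M/x^2$.
\begin{enumerate}[(a)]
\item Over every field of size $q>rn$ there is an explicit linear $(x,\epsilon)$-code with
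\[
\log_2\alpha\ \leq\ \frac{1600\log_2 r}{x^2}\,M .
\]
\item Every $(x,\epsilon)$-code, linear or not and over any alphabet, has
\[
\log_2\alpha\ \geq\ \frac{x^5}{256000}\,M-1 .
\]
This part needs only $n\geq4/x$.
\end{enumerate}
\end{thm}

We have not tried to optimize the constants. Uniform download changes the constants in (a) and costs a further factor $O(\log n)$ in $\alpha$ (Section~\ref{sec:uniform}). For $\delta=0$, the order of growth in (a) is that of~\cite{RTGE}. Our main interest is in $\delta>0$, where the exponent is the square root of the exponent at the MSR point.

\begin{cor}\label{cor:main}
Fix $r\geq2$ and $0<x<1/r$. There are constants $c,\alpha_0>0$ such that for $\alpha_0\leq\alpha^*\leq2^{cn}$, the least gap of a help-by-transfer code with $\alpha\leq\alpha^*$ is $\Theta(1/\log^2\alpha^*)$. In particular, the gap $O(1/n^2)$ is attainable. Every help-by-transfer code with such a gap, including every optimal one, has $\alpha=2^{\Omega(n)}$.
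\end{cor}

The corollary follows from the theorem because $M=\Theta(1/\sqrt\epsilon)$ for fixed $\delta>0$. Its second sentence also shows that measuring against the limiting curve, instead of the optimum for the given $n$, changes the gap only by $O(1/n^2)$.

Sections~\ref{sec:con} and~\ref{sec:gen} prove part (a) of the theorem. Sections~\ref{sec:prof} and~\ref{sec:opt} prove part (b).

\subsection{Performance of Codes}

Our codes divide the nodes into $m$ groups, and consist of layers that are unions of groups. The gap is at most the relative variance of the size of a layer. At the MSR point, the number of groups in a layer has variance of order $m$, which gives a gap of order $1/m$. At an interior point this variance stays bounded, and the gap falls to order $1/m^2$.

Table~\ref{tab} lists some small instances with $r=2$ and $x\approx0.3$. At this value of $x$, the layered codes of~\cite{SasKum} have asymptotic gap $x^2\approx0.09$.

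\begin{table}[ht]
\centering
\caption{The codes $\mathcal C_t$ of Section~\ref{sec:con} for $r=2$ and any $n$ divisible by $m$. The last three columns are rounded values computed from~\eqref{eq:param}.}
\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$m$&$t$&$\alpha$&repair fraction&bound on redundancy&bound on gap\\ \hline
6&2&12&0.306&3.667&0.120\\
9&3&74&0.303&3.514&0.066\\
12&4&464&0.305&3.422&0.042\\
15&5&2942&0.307&3.361&0.030\\ \hline
\end{tabular}
\end{table}

\section{Construction of the Truncated Code}\label{sec:con}

The code has two auxiliary parameters: a group size $b$ and a truncation level $t$. It is obtained by shortening an MDS parent code. The parent is a variant of the optimal-access code of Ye and Barg~\cite{YeBarg}, in which several nodes share a coordinate, as in~\cite{RTGE}. The layers that remain after shortening have several sizes, with geometrically varying multiplicities, a feature shared with the codes of~\cite{Cascade,Moulin}.

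\subsection{The Parent Code}

Split the nodes into $m=\lceil n/b\rceil$ groups. The first $m-1$ groups have size $b$, and the last has size $b'\leq b$. Let $c(i)$ be the group of node $i$. Since $q>rn$, there are nonzero $\lambda_1,\ldots,\lambda_n\in\mathbb F_q$ whose $r$th powers are distinct.

Node $i$ stores a function $C_i:\mathbb Z_r^m\to\mathbb F_q$. With $\mathbf e_1,\ldots,\mathbf e_m$ denoting the unit vectors, the parity checks are
\begin{equation}\label{eq:check}
\sum_{i=1}^n\lambda_i^u\,C_i(a+u\,\mathbf e_{c(i)})=0,\qquad 0\leq u<r,\quad a\in\mathbb Z_r^m .
\end{equation}

\begin{lem}\label{lem:mds}
Any $k$ nodes determine a codeword of the parent code.
\end{lem}
\begin{IEEEproof}
Define operators by $(T_iC)(a)=\lambda_iC(a+\mathbf e_{c(i)})$. They commute, and $T_i^r=\lambda_i^rI$. For $i\neq j$, the operator $T_i-T_j$ is a factor of the nonzero scalar $T_i^r-T_j^r$, so it is invertible.

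Suppose that a codeword vanishes outside a set $N$ of $r$ nodes. Then $\sum_{l\in N}T_l^uC_l=0$ for $0\leq u<r$. Fix $i\in N$, and combine these equations using the coefficients of $\prod_{j\in N\setminus\{i\}}(X-T_j)$. The result is $\prod_{j\in N\setminus\{i\}}(T_i-T_j)\,C_i=0$. Hence $C_i=0$.
\end{IEEEproof}

\subsection{Truncation and Layers}

For $1\leq t\leq m$, let $\Omega_t$ be the set of words in $\mathbb Z_r^m$ with at most $t$ zeros. The \emph{layer} of a position $(i,a)$ is the word obtained from $a$ by setting its coordinate $c(i)$ to zero.

The truncated code $\mathcal C_t$ consists of the parent codewords that vanish at every position whose layer lies outside $\Omega_t$. Those positions are not stored. A layer $a\in\Omega_t$ thus has $r$ positions in each of
\[
S(a)=|\{i:a_{c(i)}=0\}|
\]
nodes.

\subsection{Parameters of the Truncated Code}

\subsubsection{Parameter $\alpha$}
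Node $i$ stores $\alpha=r\,|\{a\in\Omega_t:a_{c(i)}=0\}|$ symbols. This number does not depend on $i$, and is at most $r^m$.

\subsubsection{Parameters $k$ and $K$}
By Lemma~\ref{lem:mds}, any $k$ nodes determine the codeword. If $a\notin\Omega_t$, then the layer of each position in~\eqref{eq:check} has more than $t$ zeros. Such a check holds automatically. Therefore
\[
n\alpha-K\leq r|\Omega_t| .
\]

\subsubsection{Parameter $\beta$}
Let $A_j$ be the set of stored positions whose layer has a zero in coordinate $c(j)$. It contains $W_j$, and we put $U_j=A_j\setminus W_j$.

Every stored position of node $j$ has the form $(j,a+u\,\mathbf e_{c(j)})$ with $a\in\Omega_t$ and $a_{c(j)}=0$. In the check~\eqref{eq:check} with these $u$ and $a$, every other position lies in $U_j$ or is not stored. Hence $U_j$ repairs node $j$ by transfer.

A position in layer $a$ belongs to exactly $S(a)$ of the sets $A_j$. Consequently
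\[
n\alpha=r\sum_{a\in\Omega_t}S(a),\qquad \sum_j|A_j|=r\sum_{a\in\Omega_t}S(a)^2 .
\]

All of these counts add when several truncated codes are stacked, that is, stored independently on the same nodes. Let $S$ be the size of a uniformly random layer of such a stack $\mathcal C$, and put $p=\Ex S/n$. We have shown that
\begin{equation}\label{eq:param}
\rho_{\mathcal C}\leq\frac1p,\qquad
x_{\mathcal C}=\frac{\Ex S^2}{n\,\Ex S}=p+\frac{\Var S}{n^2p}.
\end{equation}

\section{Codes for an Arbitrary Operating Point}\label{sec:gen}

\subsection{The Size of a Layer}

Let $Y_t$ be the number of zeros of a uniformly random word in $\Omega_t$. It is a binomial variable with parameters $m$ and $1/r$, conditioned to be at most $t$. Put $\mu_t=\Ex Y_t$ and $\delta_t=1-r\mu_t/m\geq0$. The next lemma is proved in the appendix.

\begin{lem}\label{lem:mom}
We have $\Var Y_t\leq\min\{m,\ r/\delta_t^2\}$. Moreover, $0\leq\mu_{t+1}-\mu_t\leq1$ for $t<m$.
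\end{lem}

\subsection{Stacking Two Truncation Levels}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
Put $m_0=\lceil256M/x^2\rceil$. Since $M\geq1/(2\sqrt\epsilon)$ and $x\leq1/2$, we have $m_0\leq257M/x^2\leq n$. Take $b=\lfloor n/m_0\rfloor$. Then $m_0\leq m\leq2m_0$ and $b/n\leq2/m$.

\emph{The mean.} Let $p_0=x(1-\epsilon/2)$. As $\mu_1\leq1\leq mp_0<m/r=\mu_m$, there is a $t$ with $\mu_t\leq mp_0<\mu_{t+1}$. For $0\leq l\leq m$, stack $l\,|\Omega_t|$ copies of $\mathcal C_{t+1}$ and $(m-l)|\Omega_{t+1}|$ copies of $\mathcal C_t$.

The number $Y$ of zeros of a random layer is then distributed as $Y_{t+1}$ with probability $l/m$, and as $Y_t$ otherwise. By the symmetry of the coordinates, $p=\Ex Y/m$. Increasing $l$ by one raises $p$ by at most $1/m^2\leq\epsilon x/4$. We may therefore choose $l$ so that
\begin{equation}\label{eq:p}
x(1-\epsilon/2)\ \leq\ p\ \leq\ x(1-\epsilon/4).
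\end{equation}

\emph{The variance.} Put $V=\min\{m,4r/\delta^2\}$. Since $\mu_{t+1}\leq mx+1$, we have $\delta_t\geq\delta_{t+1}\geq\delta-r/m$. If $\delta\geq2r/m$, this is at least $\delta/2$. If $\delta<2r/m$, then $V=m$. In both cases Lemma~\ref{lem:mom} bounds the variances of $Y_t$ and $Y_{t+1}$ by $V$, and so $\Var Y\leq V+1/4$.

We have $S=bY-(b-b')\mathbf 1[a_m=0]$. Its standard deviation is thus at most $b(\sqrt{V+1/4}+1/2)\leq2b\sqrt V$, which gives
\[
\frac{\Var S}{n^2}\leq\frac{16V}{m^2}.
\]
If $\epsilon\geq\delta\sqrt\epsilon$, we use $V\leq m$ and $m\geq128/(x^2\epsilon)$. Otherwise we use $V\leq4r/\delta^2$ and $m\geq128/(x^2\delta\sqrt\epsilon)$. Either way, $\Var S/n^2\leq\epsilon x^2/8$.

By~\eqref{eq:param} and~\eqref{eq:p}, it follows that $x_{\mathcal C}\leq x$ and $\rho_{\mathcal C}\leq(1+\epsilon)/x$. The stack contains at most $mr^m$ codes, so $\alpha\leq mr^{2m}\leq r^{3m}$. Finally, $3m\leq6m_0\leq1600M/x^2$.
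\end{IEEEproof}

\subsection{Uniform Download}\label{sec:uniform}

\begin{cor}
If $n\geq1000M/x^2$, there is a linear $(x,\epsilon)$-code with uniform download and $\alpha\leq2^{O(M)}\log n$. The implied constant depends only on $r$ and on a lower bound for $x$.
\end{cor}
\begin{IEEEproof}
Apply Theorem~\ref{thm:main}(a) with $x'=x(1-\epsilon/4)$ and $\epsilon'=\epsilon/2$. This at most doubles $M$, and $(1+\epsilon')/x'\leq(1+\epsilon)/x$.

Stack $\lceil16(\epsilon x)^{-2}\ln n\rceil$ copies of the resulting code, relabelling the nodes of each copy by an independent uniform permutation. By Hoeffding's inequality, a given ratio $|U_j\cap W_i|/\alpha$ exceeds its mean by more than $\epsilon x/4$ with probability at most $n^{-2}$. For some choice of the permutations this happens for no pair $(i,j)$. Pad every download to the largest one. The repair fraction remains at most $x$.
\end{IEEEproof}

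\section{Parity Profiles of a Help-by-Transfer Code}\label{sec:prof}

We now turn to the lower bound, whose idea is as follows. Label each position by the set of repairs in which it takes part. In a code with a small gap, several different choices of parity positions must carry almost the same distribution of labels. Since any two nodes can serve together as parities, membership in one repair cannot then be predicted from membership in a limited number of others. Each repair therefore adds a constant amount of entropy to the label of a position within a node, and that entropy is at most $\log_2\alpha$.

In this section and in Theorem~\ref{thm:low}, $x$ denotes the repair fraction of the code itself. We assume $x\leq1/r$ and $\rho_{\mathcal C}\leq(1+\epsilon)/x$, and write
\[
\delta=1-rx,\qquad \eta=\delta\sqrt\epsilon+\epsilon,\qquad v=nx,\qquad R=n\alpha-K,\qquad R_0=\frac{\alpha}{x}=\frac{n\alpha}{v}.
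\]
Thus $R\leq(1+\epsilon)R_0$. The \emph{weight} of a position $s$ is $\ell(s)=|\{j:s\in A_j\}|\geq1$. The average weight is $v$.

\subsection{The Reference Profile}

Choose a codeword uniformly at random, and let $H(A)$ be the entropy, to base $q$, of its symbols in $A\subseteq E$. The function $\tau(A)=|A|-H(A)$ is nondecreasing and supermodular. It satisfies $\tau(\emptyset)=0$ and $\tau(E)=R$, and repair gives $\tau(A_j)\geq\alpha$. Let $P$ be the polymatroid of
\[
f(A)=R-\tau(E\setminus A)=|A|-H(A\mid E\setminus A).
\]
We call its bases \emph{profiles}. Every profile $z$ satisfies
\begin{equation}\label{eq:base}
z(A)\geq\tau(A)\ \text{ for all }A,\qquad z(E)=R .
\end{equation}
If the symbols outside a set $I$ determine the codeword, then $f(A)\geq f(A\cap I)=|A\cap I|$ for all $A$. The indicator $\mathbf 1_I$ of such a set therefore lies in $P$.

The \emph{excess} of a profile $z$ at node $j$ is $e_j(z)=z(A_j)-\alpha\geq0$. Its average over $j$ is
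\begin{equation}\label{eq:excess}
\bar e(z)=\frac1n\sum_s z(s)\ell(s)-\alpha .
\end{equation}

The first lemma uses the random-ordering argument familiar from the Caro--Wei bound and from codes with locality~\cite{TBF}.

\begin{lem}\label{lem:ref}
There is a profile of the form $y=1/\ell+y^\circ$ with $y^\circ\geq0$. With $u(s)=1-\ell(s)/v$, it satisfies
\begin{equation}\label{eq:slack}
y^\circ(E)+\sum_s\frac{u(s)^2}{\ell(s)}\ =\ R-R_0\ \leq\ \epsilon R_0 ,
\end{equation}
and $\bar e(y)\leq\epsilon R_0$. In particular $R\geq R_0$, which is~\eqref{eq:curve}.
\end{lem}
\begin{IEEEproof}
Order the nodes uniformly at random. Let $I$ be the set of positions $s$ whose own node comes first among the nodes $j$ with $s\in A_j$. Every position in $U_j\cap I$ belongs to a node that precedes $j$. Starting from the symbols outside $I$, we can therefore repair all the nodes in order. Hence $\mathbf 1_I\in P$.

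Averaging over the order gives $1/\ell\in P$, and (P1) provides $y$. Since $\sum_s\ell(s)=n\alpha v$, expanding the square gives $\sum_s u^2/\ell=\sum_s1/\ell-R_0$. This proves~\eqref{eq:slack}. Finally, $\bar e(y)=\frac1n\sum_sy^\circ(s)\ell(s)\leq y^\circ(E)$.
\end{IEEEproof}

\subsection{Moving the Parities onto Given Nodes}

We fix this profile $y$, and derive from it two further families of profiles with small excess. The first comes from node repair.

\begin{lem}\label{lem:one}
For every node $h$ there is a profile $y^h$ such that
\begin{equation}\label{eq:yh}
y^h(G)\leq|G\cap W_h|+y(G\setminus A_h)+e_h(y)\qquad\text{for all }G\subseteq E .
\end{equation}
The average of $\bar e(y^h)$ over $h$ is at most $2\epsilon R_0$.
\end{lem}
\begin{IEEEproof}
Let $z$ equal $1$ on $W_h$, $0$ on $U_h$, and $y$ elsewhere. Given $A$, put $A'=A\setminus A_h$ and $W'=A\cap W_h$. The complement of $A'\cup W'$ contains $U_h$, which determines $W'$. Hence
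\[
z(A)=y(A')+|W'|\leq f(A')+|W'|=f(A'\cup W')\leq f(A).
\]
So $z\in P$, and $z(E)=R-e_h(y)$. Any profile $y^h\geq z$ satisfies~\eqref{eq:yh}. It also satisfies
\[
\sum_s(y^h-y)(s)\,\ell(s)\ \leq\ \sum_{s\in W_h}\ell(s)-\sum_{s\in A_h}y(s)\ell(s)+n\,e_h(y).
\]
Summed over $h$, the first two terms on the right give $\sum_s(\ell-y\ell^2)$. This is at most $0$, because $y\geq1/\ell$. By~\eqref{eq:excess}, the average of $\bar e(y^h)$ is at most $2\bar e(y)$.
\end{IEEEproof}

The second family comes from data collection. This is where the distance $\delta$ from the MSR point enters.

\begin{lem}\label{lem:many}
Suppose that $0<\epsilon\leq x^2/36$. There is a set $\Lambda\subseteq E$ with $|E\setminus\Lambda|\leq n\alpha x^2/18$ that has the following property. For each set $N$ of $r$ nodes there is a profile $y^N$ that is at least $1$ on $\Lambda\cap\bigcup_{h\in N}W_h$, and the average of $\bar e(y^N)$ over $N$ is at most $13\eta R_0$.
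\end{lem}
\begin{IEEEproof}
Put $\zeta=6\sqrt\epsilon/x\leq1$ and $\theta=(1+\zeta)v\leq n$. Let $\Lambda=\{s:\ell(s)\leq\theta\}$. Outside $\Lambda$ we have $u^2/\ell\geq\zeta^2/\theta$. By~\eqref{eq:slack},
\[
|E\setminus\Lambda|\leq\epsilon R_0\theta/\zeta^2\leq n\alpha x^2/18 .
\]

Let $z$ be the indicator of $\Lambda\cap\bigcup_{h\in N}W_h$. The nodes outside $N$ determine the codeword, so $z\in P$. By (P2) there is a profile with $z\leq y^N\leq\max(z,y)$. As $y^N(E)=y(E)$,
\[
\sum_s(y^N-y)\,\ell=\sum_s(y-y^N)(\theta-\ell)\leq\sum_{s\in\Lambda}(y-z)(\theta-\ell).
\]
The terms outside $\Lambda$ could be dropped because there $y^N\leq y$ and $\ell>\theta$.

Now average over $N$, which replaces $z(s)$ by $r/n$ on $\Lambda$. We have
\[
y-\frac rn=y^\circ+\frac{\delta+rx\,u}{\ell},\qquad \theta-\ell=v(\zeta+u).
\]
Since $rx\leq1$, the average is at most
\[
\theta\,y^\circ(E)+v\sum_{s\in E}\frac{(\delta+|u|)(\zeta+|u|)}{\ell}
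\ \leq\ n\epsilon R_0+vR_0\,(\sqrt2\,\delta+\sqrt\epsilon)(\sqrt2\,\zeta+\sqrt\epsilon).
\]
The last step uses the Cauchy--Schwarz and triangle inequalities with weights $1/\ell$, together with $\sum1/\ell\leq2R_0$ and $\sum u^2/\ell\leq\epsilon R_0$.

Because $x\leq1/2$, we have $\sqrt2\,\zeta+\sqrt\epsilon\leq9\sqrt\epsilon/x$. By~\eqref{eq:excess}, the average of $\bar e(y^N)$ is at most
\[
\bar e(y)+\epsilon R_0+9\sqrt\epsilon\,(\sqrt2\,\delta+\sqrt\epsilon)R_0\ \leq\ 13\eta R_0 .
\]
\end{IEEEproof}

\subsection{Comparing Two Profiles}

Let $J=(j_1,\ldots,j_m)$ be a list of nodes, with repetitions allowed. The \emph{pattern} $\sigma_J(s)\in\{0,1\}^m$ of a position $s$ records which of $A_{j_1},\ldots,A_{j_m}$ contain it. A set $G\subseteq E$ is \emph{$J$-measurable} if $G=\sigma_J^{-1}(F)$ for some $F\subseteq\{0,1\}^m$.

The next lemma compares two profiles on all such sets at once. Its error is only linear in $m$. The averaging argument is adapted from Razborov's bound on submodular complexity measures~\cite{Raz}. We have no control over the complements of the sets $A_j$, so we work on slices of the cube, as Berkowitz~\cite{Ber} did to remove negations from circuits.

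\begin{lem}\label{lem:cmp}
For any profiles $z,z'$ and any $J$-measurable set $G$,
\[
z(G)-z'(G)\ \leq\ \Delta_J(z,z'):=4\sum_{a=1}^m\bigl(e_{j_a}(z)+e_{j_a}(z')\bigr).
\]
\end{lem}
\begin{IEEEproof}
The function $\phi(A)=z(A)-\tau(A)$ is submodular. By~\eqref{eq:base} it is nonnegative and vanishes at $\emptyset$ and $E$. Also $\phi(A_j)\leq e_j(z)$.

Write $|\sigma|$ for the number of ones in a pattern. For $F\subseteq\{0,1\}^m$ and an integer $t$, put
\[
B_t(F)=\{s:|\sigma_J(s)|>t\}\ \cup\ \{s:|\sigma_J(s)|=t,\ \sigma_J(s)\in F\},
\qquad
\Phi(F)=\sum_{t=0}^m\phi(B_t(F)).
\]

\emph{Step 1: a random $F$.} We show by induction on $m$ that, for a uniformly random subset $F$,
\begin{equation}\label{eq:rand}
\Ex\,\Phi(F)\leq\sum_{a=1}^m\phi(A_{j_a}).
\end{equation}
For $m=0$, the set $B_0(F)$ is $\emptyset$ or $E$, and both sides vanish.

For $m\geq1$, let $A=A_{j_m}$, and let $B'_t$ be defined from the first $m-1$ entries of $J$. The last coordinate splits $F$ into uniformly random sets $F_0,F_1\subseteq\{0,1\}^{m-1}$. We always have $B'_t(F_0)\subseteq B'_{t-1}(F_1)$, and
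\[
B_t(F)=B'_t(F_0)\cup\bigl(A\cap B'_{t-1}(F_1)\bigr).
\]
Submodularity gives
\[
\phi(B_t(F))\leq\phi(B'_t(F_0))+\phi\bigl(A\cap B'_{t-1}(F_1)\bigr)-\phi\bigl(A\cap B'_t(F_0)\bigr).
\]
Take expectations and sum over $0\leq t\leq m$. The sets $F_0$ and $F_1$ have the same distribution, while $B'_{-1}=E$ and $B'_m=\emptyset$. The last two terms therefore telescope to $\phi(A)$. This proves~\eqref{eq:rand}.

\emph{Step 2: an arbitrary $F$.} The map $F\mapsto B_t(F)$ preserves unions and intersections. Hence $\Phi$ is submodular and nonnegative, so both $\Phi(F\cup F')$ and $\Phi(F\cap F')$ are at most $\Phi(F)+\Phi(F')$.

Fix $F$, let $Q$ be uniformly random, and let $Q'$ be the symmetric difference of $F$ and $Q$. Then
\[
F=(Q\cap\overline{Q'})\cup(\overline Q\cap Q').
\]
Each of the four sets on the right is uniformly random. By~\eqref{eq:rand}, $\Phi(F)\leq4\sum_ae_{j_a}(z)$.

\emph{Step 3.} Define $\phi'$ and $\Phi'$ from $z'$ in the same way. The set $G=\sigma_J^{-1}(F)$ is the disjoint union of the sets $B_t(F)\setminus B_t(\emptyset)$, and $z-z'=\phi-\phi'$. Thus
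\[
z(G)-z'(G)=\Phi(F)-\Phi'(F)-\Phi(\emptyset)+\Phi'(\emptyset)\leq\Phi(F)+\Phi'(\emptyset).
\]
Applying Step 2 to both terms completes the proof.
\end{IEEEproof}

\begin{cor}\label{cor:node}
Put $\kappa(h,J)=\Delta_J(y,y^h)+e_h(y)$. For every $J$-measurable set $G$,
\[
\bigl|\,y(G\cap A_h)-|G\cap W_h|\,\bigr|\leq\kappa(h,J).
\]
\end{cor}
\begin{IEEEproof}
Lemma~\ref{lem:cmp} and~\eqref{eq:yh} give $y(G\cap A_h)\leq|G\cap W_h|+\kappa(h,J)$. For the other direction, apply this to $E\setminus G$ and use $y(A_h)\geq\alpha=|W_h|$.
\end{IEEEproof}

\section{On the Optimality of the Truncated Codes}\label{sec:opt}

\subsection{The Lower Bound}

\begin{thm}\label{thm:low}
Let $r\geq2$ and $\epsilon>0$. A help-by-transfer code with repair fraction $x\in[2/n,1/r]$ and redundancy at most $(1+\epsilon)/x$ has
\[
\log_2\alpha\ \geq\ \frac{x^5}{4000\,\eta}-1,\qquad \eta=(1-rx)\sqrt\epsilon+\epsilon .
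\]
\end{thm}
\begin{IEEEproof}
If $\epsilon>x^2/36$, the right side is negative. We may therefore assume that Lemma~\ref{lem:many} applies.

Let $N$ be a uniformly random set of $r$ nodes, and $(h,i)$ a uniformly random ordered pair of distinct members of $N$. Independently of these and of each other, let $g,j_1,j_2,\ldots$ be uniformly random nodes. Fix $m\geq0$ and put $J=(j_1,\ldots,j_m)$.

\emph{Step 1: an inequality inside one node.} Put
\[
\kappa_g=\kappa(g,(J,h,i)),\quad \kappa_h=\kappa(h,(J,g)),\quad \kappa_i=\kappa(i,(J,g)),\quad \kappa_N=\Delta_{(J,g)}(y^N,y),
\]
and let $\omega=|(W_h\cup W_i)\setminus\Lambda|$. Let $G$ be any $J$-measurable set, and put $G'=G\cap A_g$. Corollary~\ref{cor:node} and Lemmas~\ref{lem:many} and~\ref{lem:cmp} give
\begin{align*}
|G\cap A_h\cap W_g|+|G\cap A_i\cap W_g|&\leq y(G'\cap A_h)+y(G'\cap A_i)+2\kappa_g,\\
y(G'\cap A_h)+y(G'\cap A_i)&\leq|G'\cap W_h|+|G'\cap W_i|+\kappa_h+\kappa_i,\\
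|G'\cap W_h|+|G'\cap W_i|&\leq y^N(G')+\omega\ \leq\ y(G')+\kappa_N+\omega,\\
y(G')&\leq|G\cap W_g|+\kappa_g .
\end{align*}
Adding these, we find that for all $J$-measurable $G$,
\begin{equation}\label{eq:key}
|G\cap A_h\cap W_g|+|G\cap A_i\cap W_g|-|G\cap W_g|\ \leq\ \mathcal E,
\end{equation}
where $\mathcal E=3\kappa_g+\kappa_h+\kappa_i+\kappa_N+\omega$.

In each of the four terms $\kappa$, every entry of the list is uniform and independent of the profiles being compared. Lemmas~\ref{lem:ref} and~\ref{lem:one} therefore bound each of $\Ex\kappa_g$, $\Ex\kappa_h$ and $\Ex\kappa_i$ by $13(m+2)\epsilon R_0$. Lemmas~\ref{lem:ref} and~\ref{lem:many} give $\Ex\kappa_N\leq56(m+2)\eta R_0$ and $\Ex\,\omega\leq\alpha x^2/9$. As $\epsilon\leq\eta$ and $R_0=\alpha/x$,
\begin{equation}\label{eq:err}
\frac{\Ex\,\mathcal E}{\alpha}\leq\frac{121(m+2)\eta}{x}+\frac{x^2}{9}.
\end{equation}

\emph{Step 2: one more repair is unpredictable.} Partition $W_g$ into cells according to the pattern $\sigma_J$. For a cell $c$, let $p_h(c)=|c\cap A_h|/|c|$, and define $p_i(c)$ in the same way. Apply~\eqref{eq:key} to the set of patterns whose cell has $p_h+p_i>1$. This gives
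\[
\sum_c|c|\,\bigl(p_h(c)+p_i(c)-1\bigr)^+\leq\mathcal E .
\]
Let $H_2$ be the binary entropy function, so that $H_2(p)\geq2\min\{p,1-p\}$. For all $p,p'\in[0,1]$,
\[
\min\{p,p'\}\leq(p+p'-1)^++\tfrac12H_2(p)+\tfrac12H_2(p').
\]
Indeed, if $p,p'\geq1/2$, the right side is at least $1$. Otherwise the entropy term of the smaller number suffices. It follows that
\begin{equation}\label{eq:cells}
|W_g\cap A_h\cap A_i|\leq\mathcal E+\frac12\sum_c|c|\,\bigl(H_2(p_h(c))+H_2(p_i(c))\bigr).
\end{equation}

Let $\mathsf H_m$ be the entropy in bits of $\sigma_J(s)$ for $s$ uniform in $W_g$, averaged over $g$ and $J$. Each of $h$ and $i$ is uniform and independent of $(g,J)$. By the chain rule, the last term of~\eqref{eq:cells} has expectation $\alpha(\mathsf H_{m+1}-\mathsf H_m)$.

By convexity and $v\geq2$, the left side of~\eqref{eq:cells} has expectation
\[
\frac1n\sum_s\frac{\ell(s)(\ell(s)-1)}{n(n-1)}\ \geq\ \alpha\,\frac{v(v-1)}{n(n-1)}\ \geq\ \frac{\alpha x^2}{2}.
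\]
Together with~\eqref{eq:err}, this shows that whenever $m+2\leq x^3/(968\eta)$,
\[
\mathsf H_{m+1}-\mathsf H_m\ \geq\ \frac{x^2}{2}-\frac{x^2}{9}-\frac{x^2}{8}\ \geq\ \frac{x^2}{4}.
\]

\emph{Step 3: summing the increments.} The last condition holds for at least $x^3/(968\eta)-2$ values of $m\geq0$. A node has only $\alpha$ positions, so $\mathsf H_m\leq\log_2\alpha$ for every $m$. Hence
\[
\log_2\alpha\ \geq\ \frac{x^2}{4}\left(\frac{x^3}{968\,\eta}-2\right)\ \geq\ \frac{x^5}{4000\,\eta}-1 .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\mathcal C$ be an $(x,\epsilon)$-code with $n\geq4/x$. By~\eqref{eq:curve}, $x/(1+\epsilon)\leq x_{\mathcal C}\leq x$. Hence $x_{\mathcal C}\geq x/2\geq2/n$ and $\rho_{\mathcal C}\leq(1+\epsilon)/x_{\mathcal C}$. Also $1-rx_{\mathcal C}\leq\delta+\epsilon$. Theorem~\ref{thm:low} applies with $\eta\leq2/M$, and gives the stated bound.
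\end{IEEEproof}

\subsection{Some Remarks on the Scope of the Bound}

\begin{note}
The hypothesis $r\geq2$ is necessary. For $r=1$ and an integer $v=nx\geq2$, place a single-parity-check code on each of the $n$ cyclic intervals of $v$ nodes. This is one layer of the construction in~\cite{SasKum}. It has $\alpha=v$ and meets~\eqref{eq:curve} with equality. The exponential cost thus comes from tolerating a second erasure.
\end{note}

\begin{note}
For a code whose helpers compute, let $U_j$ be the set of positions that they read. Theorem~\ref{thm:main}(b) then applies with $x$ measuring disk reads. For linear codes it also applies to the download, provided that each node has a basis in which all of its repair subspaces are coordinate subspaces.
\end{note}

\begin{note}
We have not proved a lower bound on the download from helpers that compute arbitrarily. Our proof needs the data that a node supplies to different repairs to be subsets of one fixed set of symbols. Whether computation at the helpers can bring the sub-packetization at an interior point down to $\exp(o(1/\sqrt\epsilon))$ remains open, as does the sharp constant in the exponent.
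\end{note}

\appendix[Proof of Lemma~\ref{lem:mom}]

Write $Y=Y_t$ and $D=t-Y$. For $0\leq j\leq t$, the probability that $Y=j$ is proportional to $\pi(j)=\binom mj(r-1)^{m-j}$. These numbers satisfy $(m-j)\pi(j)=(r-1)(j+1)\pi(j+1)$. Hence every function $\psi$ with $\psi(t+1)=0$ satisfies
\begin{equation}\label{eq:stein}
\Ex[(m-Y)\psi(Y+1)]=(r-1)\,\Ex[Y\psi(Y)] .
\end{equation}

Taking $\psi(j)=t+1-j$ in~\eqref{eq:stein} gives $\Ex[(m-rY)D]=(r-1)\mu_t$. Equivalently,
\[
m\delta_t\,\Ex D+r\Var Y=(r-1)\mu_t\leq m .
\]
Therefore $\Var Y\leq m$ and $\delta_t\,\Ex D\leq1$.

Taking $\psi(j)=(t+1-j)(t-j)$ gives
\[
\Ex[(m-rY)D^2]=\Ex\bigl[(m+(r-2)Y)D\bigr]\leq rm\,\Ex D .
\]
Both $m-rY$ and $D^2$ are nonincreasing functions of $Y$, so their covariance is nonnegative. The left side is thus at least $m\delta_t\,\Ex D^2$. For $\delta_t>0$ it follows that $\Var Y\leq\Ex D^2\leq r/\delta_t^2$.

Finally, $\mu_t$ is clearly nondecreasing in $t$. The ratio
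\[
\frac{\Pr(D=j+1)}{\Pr(D=j)}=\frac{(r-1)(t-j)}{m-t+j+1}
\]
increases with $t$, so $D$ increases stochastically with $t$. Hence $t-\mu_t$ is nondecreasing as well, which gives $\mu_{t+1}-\mu_t\leq1$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Dim} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{SasKum} B.~Sasidharan and P.~V. Kumar, ``High-rate regenerating codes through layering,'' arXiv:1301.6157.

\bibitem{Tian} C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189.

\bibitem{Layered} C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A. Vaishampayan and P.~V. Kumar, ``Layered, exact-repair regenerating codes via embedded error correction and block designs,'' arXiv:1408.0377.

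\bibitem{Cascade} M.~Elyasi and S.~Mohajer, ``Cascade codes for distributed storage systems,'' arXiv:1901.00911.

\bibitem{Moulin} I.~Duursma, X.~Li and H.-P. Wang, ``Multilinear algebra for distributed storage,'' arXiv:2006.08911.

\bibitem{Linear} ``Exact storage--repair-bandwidth tradeoff for linear exact-repair regenerating codes,'' arXiv:2612.41270.

\bibitem{TWB} I.~Tamo, Z.~Wang and J.~Bruck, ``Access versus bandwidth in codes for storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.

\bibitem{BalKum} S.~B. Balaji and P.~V. Kumar, ``A tight lower bound on the sub-packetization level of optimal-access MSR and MDS codes,'' in \emph{Proc. IEEE ISIT}, 2018.

\bibitem{AlrGur} O.~Alrabiah and V.~Guruswami, ``An exponential lower bound on the sub-packetization of MSR codes,'' in \emph{Proc. ACM STOC}, 2019.

\bibitem{RTGE} A.~S. Rawat, I.~Tamo, V.~Guruswami and K.~Efremenko, ``MDS code constructions with small sub-packetization and near-optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~10, 2018.

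\bibitem{ZLH} Z.~Zhang, G.~Li and S.~Hu, ``From linear exact repair to mixed-alphabet codes: The bandwidth-subpacketization tradeoff of MDS array codes,'' arXiv:2610.29144.

\bibitem{Edm} J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 1970.

\bibitem{YeBarg} M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017.

\bibitem{TBF} I.~Tamo, A.~Barg and A.~Frolov, ``Bounds on the parameters of locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.

\bibitem{Raz} A.~A. Razborov, ``On submodular complexity measures,'' in \emph{Boolean Function Complexity}, London Math. Soc. Lecture Note Series, vol.~169, 1992.

\bibitem{Ber} S.~J. Berkowitz, ``On some relationships between monotone and non-monotone circuit complexity,'' Technical Report, University of Toronto, 1982.

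\end{thebibliography}

\end{document}
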